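\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\def\hA{\hat{A}}
\def\hF{\hat{F}}
\def\hD{\hat{D}}
\def\hphi{\hat{\phi}}
\def\hlam{\hat{\lambda}}
\def\cF{\mathcal{F}}
\def\tF{\tilde{\mathcal{F}}}
\def\pt{\partial_{\theta}}
\title{Matter-dependent Seiberg-Witten Maps and the Curvature Coupling in Emergent Gravity beyond First Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\abstract{
At first order in the noncommutative parameter $\theta$, a matter-dependent ambiguity of the Seiberg-Witten map is known to allow conformal coupling of a scalar field to the emergent metric. We determine what happens to the curvature coupling $\xi$ at every order, allowing all local maps that respect the dimensional and index structures. The ambiguity is extended in closed form to all orders of the Poisson limit, where it generates the curvature term together with one explicit dilaton-axion interaction. At second order, every $\xi$ other than the conformal value is realized, with all induced self-interactions absorbed into the metric. The conformal value is excluded for every nonzero $\theta$, as are all the earlier non-minimal solutions that use no matter-dependent ambiguity. At third order, no coupling survives in the Moyal theory and only minimal coupling survives in the Poisson limit. We also find the term which, when added to the action, makes the scalar field conformally coupled at quadratic order in that field and to all orders of the Poisson limit.
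}
\keywords{Noncommutative Field Theories, Seiberg-Witten map, Emergent Gravity.}
\begin{document}
\maketitle
\flushbottom
%
\section{Introduction}
%
Gauge theories on noncommutative (NC) Moyal space can be rewritten in terms of ordinary fields by means of the Seiberg-Witten (SW) map \cite{SW}. The map is only required to carry gauge orbits to gauge orbits, and this leaves a large freedom in its form \cite{AK,Suo,BBG}. The freedom has been put to use, for instance, in renormalization \cite{Bichl}.

The map also brings out a gravitational side of these theories. Rivelles \cite{Riv02} found that, at first order in $\theta$, an adjoint scalar field propagates in a metric built from the ordinary $U(1)$ field strength. For slowly varying fields, the minimal coupling to this emergent metric was extended to all orders in \cite{Yang04,BY}, and it was derived from matrix models in \cite{Stein}. Stern \cite{Stern} pointed out that a particular map produces higher derivatives of the scalar field at third order.

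The coupling $\xi R\phi^2$ to the curvature has been analyzed at first order. In \cite{Riv13} it was found that the usual ambiguity leads to non-minimal coupling but never to the conformal value $\xi=-1/6$, which is the value favoured by the equivalence principle \cite{SF}. Muthukumar \cite{Muthu} then observed that the NC gauge field may also depend on the ordinary scalar field, through the term
\begin{align}
 A^{(1)}_{\mu}=2\gamma\,\theta_{\mu\nu}\,\phi\,\partial^{\nu}\phi , \label{gamma}
\end{align}
and that $\gamma=-1/12$ gives conformal coupling at first order. Whether this coupling persists at higher orders was left open there.

In this paper, we answer this question for every $\xi$ and at every order. We treat both the Moyal theory and its Poisson limit, in which star commutators are replaced by Poisson brackets. For any nonzero $\theta$, the highest order through which some SW map produces a scalar field with coupling $\xi$ is as follows.
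\begin{center}
\begin{tabular}{l|c|c}
 coupling & Moyal theory & Poisson theory\\ \hline
 $\xi=-1/6$ & first & first\\
 $\xi=0$ & second & all orders\\
 any other $\xi$ & second & second
\end{tabular}
\end{center}
The entries for $\xi=0$ are attained by the known map \cite{Yang04,BY}. For the other non-conformal couplings we construct the second-order map and metric, and we show that they cannot exist without a matter-dependent ambiguity. All the finite entries are proved to be optimal. We also obtain the all-order form of (\ref{gamma}) in the Poisson theory. It yields conformal coupling to all orders, up to terms quartic in $\phi$, once a single explicit term is added to the action.

The plan is as follows. Section 2 describes the general ambiguity and a convenient reference map. In Section 3 we extend the matter-dependent ambiguity to all orders. Section 4 works out the consequences for the curvature coupling, and Section 5 contains some final remarks.
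%
\section{Seiberg-Witten Map and its Ambiguities}
%
We take $\eta=\mathrm{diag}(1,-1,-1,-1)$ and $\epsilon^{0123}=1$. Latin and Greek indices are both moved with $\eta$, except that $g^{\mu\nu}$ and $G^{\mu\nu}$ denote inverse metrics. For antisymmetric tensors we write $X\cdot Y=X^{ab}Y_{ab}$ and $\tilde X_{ab}=\frac12\epsilon_{abcd}X^{cd}$, and we abbreviate $\theta F=\theta\cdot F$ and $\tilde\theta F=\tilde\theta\cdot F$. The action of the $\hat U(1)$ gauge field and a real adjoint scalar field is
\begin{align}
 \hat S=\int d^4x\left(-\frac14\hF^{ab}\hF_{ab}+\frac12\hD^a\hphi\,\hD_a\hphi\right), \label{NCaction}
\end{align}
where $\hF_{ab}=\partial_a\hA_b-\partial_b\hA_a+\langle\hA_a,\hA_b\rangle$ and $\hD_a=\partial_a+\langle\hA_a,\,\cdot\,\rangle$. It is invariant under $\hat\delta\hA_a=\hD_a\hlam$, $\hat\delta\hphi=\langle\hphi,\hlam\rangle$. In the Moyal theory the bracket is $\langle f,f'\rangle=-i[f,f']_*$, and in the Poisson theory it is $\{f,f'\}=\theta^{\mu\nu}\partial_\mu f\partial_\nu f'$. The two brackets differ at order $\theta^3$, so the two theories coincide through second order.

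We work with formal power series in $\theta$. An expression will be called \emph{admissible} if, at each order, it is a real polynomial in the fields and their derivatives, has its indices contracted with $\eta$ and $\epsilon$, and has the correct power-counting dimension. Here $\theta$ has dimension $-2$, the quantities $A$, $\phi$, $\partial$ have dimension one, and the coefficients are pure numbers. This is the setting of \cite{Riv13,Muthu}.

An SW map is a set of admissible expressions $(\hA,\hphi,\hlam)=(A,\phi,\lambda)+O(\theta)$, with $\hlam$ linear in $\lambda$, such that the ordinary transformation $\delta_\lambda A_\mu=\partial_\mu\lambda$, $\delta_\lambda\phi=0$ induces the NC transformation with parameter $\hlam$. All three expressions may depend on $\phi$. Comparing the dimension of a monomial with its number of indices shows that $\hA$ is even in $\phi$ and $\hphi$ is odd.
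%
\subsection{General Form of the Ambiguity}\label{secgen}
%
The general ambiguity is known from BRST cohomology \cite{BBG}. We give a short derivation that includes the dependence on $\phi$.

Suppose that two maps agree below order $j\geq1$. Since the bracket is $O(\theta)$, their differences at order $j$ satisfy
\begin{align}
 \delta_\lambda\Delta A_\mu=\partial_\mu\Delta\lambda ,\qquad \delta_\lambda\Delta\phi=0 . \label{diff}
\end{align}
Write $\Delta\lambda=C_0\lambda+\sum_{|I|\geq1}C^I\partial_I\lambda$, where $I$ is a symmetric multi-index. Taking $\lambda$ constant shows that $C_0$ is a constant, and it then vanishes on dimensional grounds.

As independent variables we use the symmetrized derivatives $a_I=\partial_{(\mu_1}\cdots\partial_{\mu_{k-1}}A_{\mu_k)}$, for which $\delta_\lambda a_I=\partial_I\lambda$, together with $F$, $\phi$ and their derivatives, which are invariant. Two gauge transformations commute, so (\ref{diff}) gives $\delta_{\lambda_1}\Delta\lambda_2=\delta_{\lambda_2}\Delta\lambda_1$. This means $\partial C^I/\partial a_K=\partial C^K/\partial a_I$. Hence
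\begin{align}
 \Delta\lambda=\delta_\lambda\beta ,\qquad \beta=\int_0^1ds\sum_I a_I\,C^I(sa),
\end{align}
and both $\Delta A_\mu-\partial_\mu\beta$ and $\Delta\phi$ are gauge invariant.

Now shift the arguments of the first map by these two invariants, and follow this by the finite NC gauge transformation generated by $\beta$. The result is an SW map that agrees with the second map through order $j$. Repeating the step, we conclude that \emph{every SW map is obtained from any given one by a substitution}
\begin{align}
 A_\mu\to A_\mu+B_\mu ,\qquad \phi\to\phi+C , \label{general}
\end{align}
\emph{with admissible gauge-invariant $B_\mu$ and $C$ of order $\theta$, followed by an NC gauge transformation.} The last step does not change the action. The same argument shows that a map given through some finite order can be continued to all orders, since one complete map exists \cite{SW}.
%
\subsection{A Reference Map}
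%
In the Poisson theory, an SW map is given by passing to the covariant coordinates $y^\mu=x^\mu+\theta^{\mu\nu}\hA_\nu$ \cite{Corn,JSW}. We define it by
\begin{align}
 A_\mu(y)\,dy^\mu=\hA_\mu dx^\mu+\frac12\theta^{\alpha\beta}\hA_\alpha\, d\hA_\beta ,\qquad \phi(y)=\hphi(x). \label{ref}
\end{align}
These relations can be inverted order by order, and the inverse is admissible.

To check gauge equivalence, combine $\hat\delta$ with the Lie derivative along $\{\hlam,\,\cdot\,\}$. The combined variation leaves $y$ and $\hphi$ fixed, changes $\hA_\mu$ by $\partial_\mu\hlam$, and changes $x^\mu$ by $-\theta^{\mu\nu}\partial_\nu\hlam$. The one-form in (\ref{ref}) then changes by $d\lambda$, where $\lambda(y)=\hlam-\frac12\theta^{\alpha\beta}\hA_\alpha\partial_\beta\hlam$.

Let $\cF_{ab}(y)=\hF_{ab}(x)$, and regard the Poisson covariant derivative as a vector field $V_a=\hD_a$. From now on $\partial_\mu$ acting on ordinary fields means $\partial/\partial y^\mu$. The definitions give
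\begin{align}
 V_a=e_a{}^\mu\partial_\mu ,\qquad e=1-\cF\theta ,\qquad \{y^\mu,f\}=\theta^{\mu a}V_af , \label{frame}
\end{align}
in matrix notation. For invertible $\theta$, the exterior derivative of (\ref{ref}) says that the symplectic form $\theta^{-1}$ has components $\theta^{-1}+F$ in the coordinates $y$. Comparing with $\{y^\mu,y^\nu\}=(\theta e)^{\mu\nu}$, we get $\cF=(1+F\theta)^{-1}F$. This is a polynomial identity at each order, so it holds for all $\theta$.

Put $N_{\mu\nu}=\partial\hA_\nu/\partial x^\mu$. The components of the $V_a$ in the coordinates $x$ and the Jacobian matrix $\partial y/\partial x$ have the same determinant $J=\det(1-\theta N)$. Thus $d^4y=J\,d^4x$ and $\det e=J^2$. Expanding the Pfaffian,
\begin{align}
 J=1+\frac12\theta\cdot\cF+\frac P4\,\cF\cdot\tF ,\qquad P=\theta^{01}\theta^{23}-\theta^{02}\theta^{13}+\theta^{03}\theta^{12}. \label{J}
\end{align}
The action (\ref{NCaction}) therefore becomes \cite{Yang04,BY}
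\begin{align}
 \hat S=S_A+\frac12\int d^4y\,G^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi ,\qquad S_A=-\frac14\int d^4y\,J^{-1}\cF\cdot\cF , \label{refaction}
\end{align}
where the emergent metric
\begin{align}
 G^{\mu\nu}=J^{-1}\eta^{ab}e_a{}^\mu e_b{}^\nu \label{G}
\end{align}
has $\sqrt{-G}=1$. At first order it is the metric of \cite{Riv02}. The $V_a$ preserve $d^4x$, so the wave operator of $G$ is $\square_G=J^{-1}V^aV_a$.
%
\section{Matter-dependent Ambiguity to All Orders}
%
Throughout this section we work in the Poisson theory. A shift of $\hA_b$ changes the gauge action by $\int d^4x\,E^b\delta\hA_b$, where
\begin{align}
 E_b=V^a\cF_{ab}.
\end{align}
The term (\ref{gamma}) produces a curvature coupling because the linearized scalar curvature is a derivative of $E_b$. To go further we need the exact relation between the two.

Our sign convention for the curvature is that of \cite{Riv13,Muthu}. For $g=\eta+H$ it gives $R=\square H^\mu{}_\mu-\partial^\mu\partial^\nu H_{\mu\nu}$ at linear order, and a Weyl transformation acts as
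\begin{align}
 \Omega^2R[\Omega^2G]=R[G]+6\,\Omega^{-1}\square_G\Omega . \label{weylR}
\end{align}
%
\subsection{Curvature of the Emergent Metric}
%
Frames obeying the Yang-Mills equations were studied in \cite{MN}. The on-shell scalar curvature of the emergent metric was found by Yang \cite{Yang08}, and a description in terms of a dilaton and an axion appears in \cite{FS}. We need two further things: the terms proportional to $E_b$, and an expression for the axion that is local in $\cF$.

Introduce the antisymmetric matrix $\Pi=\theta e^{-1}$ and the derivative $\pt^a=\theta^{a\mu}\partial_\mu=\Pi^{ab}V_b$. From (\ref{frame}),
\begin{align}
 \{f,f'\}=-(\pt^cf)\,V_cf'=\Pi^{ab}V_af\,V_bf' . \label{bracket}
\end{align}
Since $[V_a,V_b]=\{\cF_{ab},\,\cdot\,\}$, the structure functions of the frame are $f_{ab}{}^c=-\pt^c\cF_{ab}$.

Differentiating $J^2=\det e$ gives $d\ln J=\frac12\Pi\cdot d\cF$. Comparison with (\ref{J}) shows that $J\Pi=\theta+P\tF$. Using $\tF\cdot\tF=-\cF\cdot\cF$, we then find
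\begin{align}
 \frac12\Pi\cdot d\tF=J^{-1}d\chi ,\qquad \chi=\frac12\theta\cdot\tF-\frac P4\,\cF\cdot\cF . \label{chi}
\end{align}
The functions $J$ and $\chi$ play the roles of the dilaton and the axion.

For any antisymmetric $X_{ab}$, the antisymmetry of $\Pi$ implies
\begin{align}
 -\pt^bX_{ab}=\frac12\Pi\cdot V_aX-\frac12\Pi^{bc}\left(V_aX_{bc}+V_bX_{ca}+V_cX_{ab}\right).
\end{align}
The cyclic sum vanishes for $X=\cF$ by the Bianchi identity, and it equals $\epsilon_{abcd}E^d$ for $X=\tF$. Hence
\begin{align}
 f_a\equiv f_{ab}{}^b=V_a\ln J ,\qquad \Psi_a\equiv-\pt^b\tF_{ab}=J^{-1}V_a\chi-\tilde\Pi_{ad}E^d . \label{fPsi}
\end{align}
The definition of $\Psi$ is equivalent to $f_{abc}+f_{bca}+f_{cab}=\epsilon_{abcd}\Psi^d$. Squaring this relation gives
\begin{align}
 f_{abc}f^{abc}-2f_{abc}f^{acb}=-2\Psi^a\Psi_a . \label{Hsq}
\end{align}

The $V_a$ are orthonormal in the metric $G/J$. The standard formula for the curvature in an orthonormal frame reads
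\begin{align}
 R[G/J]=-2V^af_a+f^af_a+\frac14f_{abc}f^{abc}+\frac12f_{abc}f^{acb},
\end{align}
and the wave operator of this metric is $V^aV_a-f^aV_a$. Applying (\ref{weylR}) with $\Omega=J^{1/2}$, we obtain
\begin{align}
 JR[G]=V^af_a-\frac12f^af_a+\frac14f_{abc}f^{abc}+\frac12f_{abc}f^{acb}. \label{Rmid}
\end{align}
Next, expand $\{E_b,\,\cdot\,\}=[V^a,[V_a,V_b]]$ in the frame and take the trace. This gives
\begin{align}
 -\pt^bE_b=V^af_a+f_{abc}f^{acb}. \label{trE}
\end{align}
Eqs.(\ref{Hsq}), (\ref{Rmid}) and (\ref{trE}) combine into $JR[G]=-\pt^bE_b-\frac12(f^af_a+\Psi^a\Psi_a)$. Substituting (\ref{fPsi}), we arrive at the off-shell identity
\begin{align}
 J\left(R[G]+W\right)=-\pt^bE_b+Y^bE_b , \label{master}
\end{align}
where
\begin{align}
 W=\frac{G^{\mu\nu}\left(\partial_\mu J\,\partial_\nu J+\partial_\mu\chi\,\partial_\nu\chi\right)}{2J^2},\qquad Y_b=\frac12\left(\Psi^a+J^{-1}V^a\chi\right)\tilde\Pi_{ab}. \label{W}
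\end{align}
The function $W$ has no first-order term:
\begin{align}
 W=\frac18\left[(\partial\,\theta F)^2+(\partial\,\tilde\theta F)^2\right]+O(\theta^3). \label{W2}
\end{align}

As a check, let $\theta^{12}=\vartheta$ be the only independent component of $\theta$, and let $\hA_0=c\,x^1x^3$ with $\hA_i=0$. This is an exact solution of $E_b=0$, with $y=x$, $J=1$ and $\chi=\pm\vartheta c\,x^1$. The metric is
\begin{align}
 ds^2=(dx^0)^2-(dx^1)^2-(dx^2-\vartheta c\,x^3dx^0)^2-(dx^3)^2 .
\end{align}
Its scalar curvature is $\vartheta^2c^2/2$, which is indeed $-W$.
%
\subsection{The Ambiguity in Closed Form}
%
Let $\hA^{\rm ref}$ be the reference map, and let $K_b$ be an admissible gauge-invariant expression evaluated at $y=x+\theta\hA^{\rm ref}$. As a function of $x$, $K_b$ transforms in the adjoint representation. So $\hA=\hA^{\rm ref}+K$ and $\hphi=\phi(y)$ again form an SW map, with the same $\hlam$. For any real $\xi$ we choose
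\begin{align}
 K^b=\frac\xi2\left[J\,\pt^b\!\left(\frac{\phi^2}{J}\right)+Y^b\phi^2\right]. \label{K}
\end{align}
The first-order term of (\ref{K}) is (\ref{gamma}) with $\gamma=\xi/2$.

At quadratic order in $\phi$, the shift enters only through the gauge action. Integrating by parts and using (\ref{master}),
\begin{align}
 \int d^4x\,E_bK^b=\frac\xi2\int d^4y\,\frac{\phi^2}{J}\left(-\pt^bE_b+Y^bE_b\right)=\frac\xi2\int d^4y\,(R[G]+W)\,\phi^2 . \label{EK}
\end{align}
Therefore, \emph{for every $\xi$ and to all orders in $\theta$, the ambiguity (\ref{K}) brings the Poisson action to the form}
\begin{align}
 \hat S=S_A+\frac12\int d^4y\sqrt{-G}\left[G^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi+\xi R[G]\,\phi^2+\xi W\phi^2\right]+O(\phi^4). \label{allorder}
\end{align}
By (\ref{W2}), the last term in the brackets is absent at first order. The case $\xi=-1/6$ then reduces to the conformal coupling of \cite{Muthu}.
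%
\section{Implications for Emergent Gravity at Higher Orders}
%
We compare the mapped action with
\begin{align}
 S_\xi[g,\phi]=\frac12\int d^4y\sqrt{-g}\left(g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi+\xi R[g]\,\phi^2\right).
\end{align}
The scalar densities used in \cite{Riv13,Muthu} need no separate treatment, because multiplying $\phi$ by a power of $\sqrt{-g}$ is one of the substitutions (\ref{general}).

We say that $\xi$ is \emph{realized through order $N$} if there exist an SW map, an admissible gauge-invariant metric $g=\eta+O(\theta)$, and a functional $S'[A]$ such that
\begin{align}
 \hat S[\hA,\hphi]=S'[A]+S_\xi[g,\phi]+O(\phi^4)+O(\theta^{N+1}). \label{realize}
\end{align}
The metric is not assumed to be $G$, and it may depend on $\phi$. Allowing an arbitrary remainder $O(\phi^4)$ strengthens the negative results below, and our second-order construction will not need it. For the negative results it is also enough to impose (\ref{realize}) on the multiples $t\theta$ of one fixed nonzero $\theta$, as a power series in $t$.

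We shall use the following consequence of (\ref{weylR}), valid for any metric $G'$:
\begin{align}
 S_\xi[\Omega^2G',\phi]=S_0[G',\Omega\phi]+\frac12\int d^4y\sqrt{-G'}\left[\xi R[G']+(1+6\xi)\frac{\square_{G'}\Omega}{\Omega}\right](\Omega\phi)^2 . \label{weylS}
\end{align}
%
\subsection{Non-minimal Coupling at Second Order}\label{secsecond}
%
In this subsection terms of order $\theta^3$ are dropped, so the results hold in both theories. The idea is to absorb $W$ into a conformal factor. This is possible because (\ref{W2}) can be written as
\begin{align}
 \frac1{16}\square\left[(\theta F)^2+(\tilde\theta F)^2\right]=W+\frac18\left(\theta F\,\square\theta F+\tilde\theta F\,\square\tilde\theta F\right), \label{Wbox}
\end{align}
and the last two terms are proportional to the field equation. Indeed, $\square F_{bc}=\partial_bE_c-\partial_cE_b$ at lowest order.

Let us rename the scalar field of Section 3 as $\psi$, and use the map
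\begin{align}
 \hA=\hA^{\rm ref}+K+K' ,\qquad \hphi=\psi(y),\qquad K'^{\,b}=\frac\xi8\,\partial_\mu\!\left[\left(\theta F\,\theta^{b\mu}+\tilde\theta F\,\tilde\theta^{b\mu}\right)\psi^2\right]. \label{map2}
\end{align}
An integration by parts gives $\int E_bK'^{\,b}=\frac\xi{16}\int\psi^2(\theta F\,\square\theta F+\tilde\theta F\,\square\tilde\theta F)$. Together with (\ref{EK}) and (\ref{Wbox}), this leads to
\begin{align}
 \hat S=S_A+S_\xi[G,\psi]+\frac\xi{32}\int d^4y\,\psi^2\,\square\left[(\theta F)^2+(\tilde\theta F)^2\right]+Q , \label{S2}
\end{align}
where $Q$ collects the self-interactions of $\psi$.

At this order, $Q$ involves only the first-order shift $k_a=\frac\xi2\partial_{\theta a}\psi^2$, which is divergence free. With $u=\pt^a\partial_{\theta a}\psi^2$, we have
\begin{align}
 Q&=\int d^4y\left[-\frac14(\partial_ak_b-\partial_bk_a)^2+\{k_a,\psi\}\,\partial^a\psi\right]\nonumber\\
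  &=-\int d^4y\left[\frac{\xi^2}8\,\psi^2\square u+\frac\xi2\,(\pt^\mu\pt^\nu\psi^2)\,\partial_\mu\psi\,\partial_\nu\psi\right]. \label{Q}
\end{align}
Terms of sixth order in $\psi$ begin at higher order in $\theta$.

For $\xi\neq-1/6$, define the ordinary scalar field $\phi$ and the metric by
\begin{align}
 \psi&=\left(\Omega+\frac\xi4u\right)\phi ,\qquad g_{\mu\nu}=\Omega^2\left(G_{\mu\nu}+H_{\mu\nu}\right),\qquad H_{\mu\nu}=\xi\,\partial_{\theta\mu}\partial_{\theta\nu}\phi^2 , \label{g2}\\
 \Omega&=1+\frac{\xi}{16(1+6\xi)}\left[(\theta F)^2+(\tilde\theta F)^2-4(1+5\xi)\,u\right]. \label{Omega2}
\end{align}
Since $\psi=\phi+O(\theta^2)$, the two fields can be interchanged in $u$ and $H$.

We evaluate $S_\xi[g,\phi]$ from (\ref{weylS}), with $G'=G+H$ and $\Omega\phi=(1-\xi u/4)\psi$. The part quadratic in $\psi$ is the sum of the second and third terms of (\ref{S2}). For the quartic part, we use $H^\mu{}_\mu=\xi u$ and $\partial^\mu H_{\mu\nu}=0$, which give $R[G']=R[G]+\xi\square u$. The quartic part of the Lagrangian is then one half of
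\begin{align}
 \left[-H^{\mu\nu}\partial_\mu\psi\,\partial_\nu\psi+\frac\xi2u(\partial\psi)^2+\xi^2\psi^2\square u\right]
 +\left[-\frac\xi2u(\partial\psi)^2+\frac\xi4\psi^2\square u\right]-\frac\xi4(1+5\xi)\,\psi^2\square u .
\end{align}
The three groups come from $H$, from the rescaling of $\psi$, and from $\square\Omega$, in that order. Their sum is $-H^{\mu\nu}\partial_\mu\psi\partial_\nu\psi-\frac14\xi^2\psi^2\square u$, which reproduces (\ref{Q}). Therefore, \emph{for every $\xi\neq-1/6$,}
\begin{align}
 \hat S=S_A+S_\xi[g,\phi]+O(\theta^3), \label{exact2}
\end{align}
\emph{with no self-interaction left over.} The self-interactions anticipated in \cite{Muthu} are present, but at this order they amount to a back-reaction of $\phi$ on the metric.
%
\subsection{Restrictions on the Coupling}\label{secnogo}
%
The construction above has a pole at the conformal value. We now show that no other map or metric avoids it, and we find what else (\ref{realize}) requires. We work in the Poisson theory, which covers the Moyal theory when $N\leq2$.
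%
\subsubsection{Reduction to a Single Equation}
%
By Section \ref{secgen}, the left side of (\ref{realize}) is the action (\ref{refaction}) after a substitution (\ref{general}). The $\phi$-independent part of $B_\mu$ is an invertible redefinition of $A_\mu$. We absorb it into $S'$, $g$ and the other terms of the substitution. Then $B_\mu$ begins at order $\phi^2$, and $\phi+C=U\phi+O(\phi^3)$ for a gauge-invariant differential operator $U$. Modulo $\theta^{N+1}$, the part of (\ref{realize}) quadratic in $\phi$ reads
\begin{align}
 \int d^4y\,\frac{\delta S_A}{\delta A_\mu}B_\mu+S_0[G,U\phi]=S_\xi[g|_{\phi=0},\phi]. \label{quad}
\end{align}

In any term of (\ref{quad}), the number of derivatives acting on $F$ and $\phi$ is fixed by the powers of $\theta$ and $A$, through dimension counting. So the identity holds separately for each number of derivatives. Let $\Omega(F)$ and $\bar g(F)$ be the parts of $U$ and $g|_{\phi=0}$ without derivatives. Every term of $\delta S_A/\delta A_\mu$ has exactly one derivative. The two-derivative part of (\ref{quad}) therefore implies
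\begin{align}
 S_0[G,\Omega\phi]=S_\xi[\bar g,\phi] \label{two}
\end{align}
for compactly supported $\phi$, whenever the gauge field solves $\delta S_A/\delta A_\mu=0$. The reference map is invertible, so this field equation is equivalent to $E_b=0$.

The coefficients of $\partial_\mu\phi\,\partial_\nu\phi$ in (\ref{two}) give $\sqrt{-\bar g}\,\bar g^{\mu\nu}=\Omega^2G^{\mu\nu}$. This relation is algebraic in $F$, and every constant $F$ is a solution, so it holds identically. Taking the determinant, we find $\bar g=\Omega^2G$.

By (\ref{weylS}), what remains of (\ref{two}) is $\xi R[G]\,\Omega+(1+6\xi)\square_G\Omega=0$. Inserting (\ref{master}), we see that every solution of $E_b=0$ must satisfy
\begin{align}
 (1+6\xi)\,V^aV_a\Omega-\frac{\xi\,\Omega}{2J^2}\left(V^aJ\,V_aJ+V^a\chi\,V_a\chi\right)=O(\theta^{N+1}). \label{condition}
\end{align}
Here we regard $\Omega=1+\Omega_1+\Omega_2+\cdots$ as a function of $\cF$. The term $\Omega_j$ is homogeneous of degree $j$ in $\theta$, and also in $\cF$.
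%
\subsubsection{An Algebraic Form of the Condition}
%
Put $T_{abc}=V_a\cF_{bc}$. On a solution, $T$ lies in the linear space $\mathcal T$ of tensors that are antisymmetric in the last two indices and obey
\begin{align}
 T_{[abc]}=0 ,\qquad T^a{}_{ab}=0 .
\end{align}
Applying $V^a$ to the Bianchi identity and using (\ref{bracket}), we find that on a solution
\begin{align}
 V^aV_a\cF_{bc}=2\{\cF_{ab},\cF^a{}_c\}=2\,\Pi^{de}\,T_{dab}\,T_e{}^a{}_c\equiv M_{bc}.
\end{align}
The left side of (\ref{condition}) is thus a function of $\cF$ and $T$ alone:
\begin{align}
 \mathcal P=(1+6\xi)\left[\Omega''(T_a,T^a)+\Omega'(M)\right]-\frac{\xi\,\Omega}{2J^2}\left[J'(T_a)J'(T^a)+\chi'(T_a)\chi'(T^a)\right]. \label{P}
\end{align}
Primes denote differentials with respect to $\cF$, and $T_a$ is the two-form with components $T_{abc}$.

We next check that the field equation puts no further restriction on the values of $\cF$ and $T$ at a point. Given a constant $F$ and $T\in\mathcal T$, the two-form $F_{bc}+x^aT_{abc}$ solves the free Maxwell equations and has a polynomial potential. This potential extends to a formal solution of $E_b=0$, as follows.

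Suppose that the equation has been solved below order $j$ by polynomials in $x$. The identity $V^bE_b=0$ shows that the error $E^{(j)}_b$ at order $j$ is divergence free. By the Poincar\'e lemma, $E^{(j)}_b=\partial^aZ_{ab}$ for an antisymmetric polynomial $Z$. The operator $\square$ is surjective on polynomials, so we can solve $\square Z'_{ab}=-Z_{ab}$ with $Z'$ antisymmetric. Adding $\partial^aZ'_{ab}$ to $\hA_b$ removes the error.

Now take the lowest order in $\theta$ at which $\mathcal P$ does not vanish identically for $T\in\mathcal T$. Evaluating $\mathcal P$ at $x=0$ on one of these solutions gives a nonzero result at that order. So (\ref{condition}) requires $\mathcal P=O(\theta^{N+1})$ for all real $\cF$ and all $T\in\mathcal T$. Since $\mathcal P$ is polynomial in $T$, the same holds for complex $T$.
%
\subsubsection{Consequences}
%
Let $l,n,m,\bar m$ be a null tetrad with $l^an_a=1$ and $m^a\bar m_a=-1$, and write $(l\wedge n)_{bc}=l_bn_c-n_bl_c$. The tensor
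\begin{align}
 T_{abc}=l_a\,(l\wedge\bar m)_{bc}+m_a\,(m\wedge n)_{bc}
\end{align}
belongs to the complexification of $\mathcal T$. The vectors $l$ and $m$ are null and orthogonal, so the terms of (\ref{P}) in which $T_a$ is contracted with $T^a$ vanish. A direct contraction gives $M=2(l\Pi m)(l\wedge n+m\wedge\bar m)$, where $l\Pi m=l_a\Pi^{ab}m_b$. Hence
\begin{align}
 (1+6\xi)\,(l\Pi m)\;\Omega'(l\wedge n+m\wedge\bar m)=O(\theta^{N+1}). \label{test}
\end{align}

The leading term of $l\Pi m$ is $l\theta m$. It vanishes only if $l$ is a null eigenvector of $\theta$, and a nonzero real bivector has at most two such directions. Thus $l\theta m\neq0$ for a dense set of tetrads.

Suppose that $\xi\neq-1/6$. Since $m\wedge\bar m$ is imaginary, (\ref{test}) gives $\Omega'(l\wedge n)=O(\theta^N)$ on this dense set, and so for all tetrads by continuity. The two-forms $l\wedge n$ span the space of all real two-forms. We conclude that
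\begin{align}
 \Omega_1=\cdots=\Omega_{N-1}=0\qquad\text{if }\xi\neq-1/6 . \label{Omegazero}
\end{align}

Now consider $\mathcal P$ at second order. The first term of (\ref{P}) does not contribute if $\xi=-1/6$. By (\ref{Omegazero}), it does not contribute for any other $\xi$ either, when $N\geq3$. In both cases we are left with
\begin{align}
 \xi\left[(\theta\cdot T_a)(\theta\cdot T^a)+(\tilde\theta\cdot T_a)(\tilde\theta\cdot T^a)\right]=0 . \label{last}
\end{align}
Take $T$ to be the gradient of a static field whose electric and magnetic components are linear in $x^i$, with symmetric traceless coefficient matrices. The expression in brackets becomes $-|\nabla\theta F|^2-|\nabla\tilde\theta F|^2$. For $\theta\neq0$ the matrices can be chosen so that $\nabla\theta F\neq0$. So (\ref{last}) forces $\xi=0$.

This proves two statements for every nonzero $\theta$. \emph{Conformal coupling cannot be realized through second order, in either theory. In the Poisson theory, only $\xi=0$ can be realized through third order.} By (\ref{refaction}), $\xi=0$ is realized there to all orders.

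Eq.(\ref{Omegazero}) also selects among the first-order solutions. In \cite{Riv13,Muthu}, the metric is $\eta_{\mu\nu}+h_{\mu\nu}+\eta_{\mu\nu}h$ with $h_{\mu\nu}$ traceless, the scalar field has weight $-\omega$, and $\hphi$ contains the usual ambiguity $\alpha\,\theta F\,\phi$. The first-order matching conditions of \cite{Muthu} are
\begin{align}
 (1+4\omega)h=2\alpha\,\theta F ,\qquad (3\xi-2\omega)h+\frac\xi2\,\theta F=(\gamma-\alpha)\,\theta F .
\end{align}
Since $\bar g=\Omega^2G$ and $G$ is unimodular, $h=2\Omega_1$. Combining (\ref{Omegazero}) for $N=2$ with Section \ref{secsecond}, we see that \emph{a first-order solution extends to second order if and only if}
\begin{align}
 h=0 ,\qquad \alpha=0 ,\qquad \gamma=\xi/2 ,\qquad \xi\neq-1/6 . \label{select}
\end{align}
In particular, none of the non-minimal solutions of \cite{Riv13}, which have $\gamma=0$, extends.

The matter dependence of $\hA$ cannot be traded for any other ambiguity. Without it, the first term of (\ref{quad}) would be absent at first order, and (\ref{two}) would hold off shell at that order. With $\Omega_1=0$ this requires $\xi\,\square\theta F=0$ for all $F$, and hence $\xi=0$.
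%
\subsection{Third Order in the Moyal Theory}
%
The third-order term exhibited in \cite{Stern} vanishes on free plane waves, so it does not decide whether a different map could remove the higher derivatives. We decide this with the on-shell cubic vertex, following the principle that such vertices are unchanged by field redefinitions \cite{KOS}.

Take a photon $A_\mu=\zeta_\mu e^{ikx}$ and two scalar waves of momenta $p$ and $p'=-k-p$, with
\begin{align}
 k^2=p^2=k\cdot p=k\cdot\zeta=0 . \label{shell}
\end{align}
An equality of local functionals is a polynomial identity in the momenta, so we may take them complex. The linear part of an SW map gives $\hA_\mu=\zeta'_\mu e^{ikx}$ and $\hphi=U_0(p)e^{ipx}$, where $\zeta'=\zeta+O(\theta)$ is independent of $p$.

We claim that $k\cdot\zeta'=0$ and $U_0=1$. A product of two $\epsilon$ tensors reduces to $\eta$'s, so each monomial may be assumed to contain at most one $\epsilon$. By antisymmetry, each $\theta$ and the $\epsilon$ can be contracted with at most one copy of a given momentum.

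At order $\theta^j$, the scalar $k\cdot\zeta'$ contains $2j+1$ copies of $k$. By (\ref{shell}), it can be nonzero only if $2j+1\leq j+1$. This leaves $j=0$, where it equals $k\cdot\zeta=0$. For $U_0$ the same count gives $2j\leq j+1$, and the case $j=1$ is excluded by $p\theta p=p\tilde\theta p=0$.

The linear parts of $\hA$ and $\hphi$ thus solve the free field equations. The quadratic parts of the map enter the cubic vertex multiplied by these equations, so they drop out. For any SW map, the vertex of (\ref{NCaction}) is therefore
\begin{align}
 4i\,(\zeta'\cdot p)\,\sin\left(\tfrac12\,k\theta p\right). \label{vertex}
\end{align}
On the other hand, the vertex of $S_\xi[g,\phi]$ has degree at most two in $p$ at fixed $k$ and $\zeta$, whatever the metric.

Choose $k=l$, $\zeta=\bar m$ and $p=zm$, for a tetrad with $l\theta m\neq0$. The conditions (\ref{shell}) hold for all $z$. At third order in $\theta$, the coefficient of $z^4$ in (\ref{vertex}) is $\frac i{12}(l\theta m)^3$, which is not zero. Hence \emph{in the Moyal theory no value of $\xi$, including $\xi=0$, is realized through third order.} This completes the proof of the table in Section 1.
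%
\subsection{Restoring the Conformal Coupling}
%
Conformal coupling beyond first order thus requires a change of the NC action, and (\ref{allorder}) tells us which one. In the Poisson theory, consider the gauge-invariant action
\begin{align}
 \hat S_c=\hat S+\frac1{24}\int d^4x\;\frac{\hD^aJ\,\hD_aJ+\hD^a\chi\,\hD_a\chi}{J^2}\;\hphi^2 , \label{improved}
\end{align}
where $J$ and $\chi$ are the quadratic polynomials (\ref{J}) and (\ref{chi}) in $\hF$.

Under the reference map, the new term becomes $\frac1{12}\int d^4y\,W\phi^2$. The shift (\ref{K}) changes it only at order $\phi^4$. For $\xi=-1/6$ it cancels the term containing $W$ in (\ref{allorder}). So, \emph{to all orders in $\theta$,}
\begin{align}
 \hat S_c=S_A+\frac12\int d^4y\sqrt{-G}\left(G^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi-\frac16R[G]\,\phi^2\right)+O(\phi^4). \label{conformal}
\end{align}
The added term begins with $\frac1{96}\int\phi^2[(\partial\,\theta F)^2+(\partial\,\tilde\theta F)^2]$. At first order, therefore, $\hat S_c$ coincides with the action studied in \cite{Muthu}. Through second order, (\ref{conformal}) also holds in the Moyal theory.

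The added term is unique in the following sense. Suppose that we add $\frac12\int d^4y\,X\phi^2$ instead, where $X$ is an admissible function of $F$ containing two derivatives. The argument leading to (\ref{condition}) then gives $X=-R[G]/6$ on shell, for any map and any metric that realize $\xi=-1/6$. Hence $X=W/6$ on every solution of the gauge field equation.
%
\section{Concluding Remarks}
%
We have determined, for every curvature coupling, the order in $\theta$ through which an adjoint NC scalar field can be described as an ordinary scalar field in an emergent metric. The matter-dependent ambiguity of \cite{Muthu} turns out to be indispensable, since no non-minimal coupling reaches second order without it. With it, every non-conformal coupling does so, including all the self-interactions.

For the original action, the question raised in \cite{Muthu} has a negative answer. The on-shell curvature $-W$ is nonzero from second order on. A non-conformal action can compensate for it at that order by a Weyl rescaling, but a conformal action is insensitive to such rescalings. The conformal coupling does extend to all orders of the Poisson theory for the action (\ref{improved}), up to terms quartic in $\phi$.

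The restrictions also apply in the presence of a potential, if the map and the metric depend polynomially on its coefficient, because the coefficient can then be set to zero. The solutions $h=\theta F/(n-4)$ found in \cite{Riv13} for a potential $\phi^n$ are therefore limited to first order.

The Lorentzian signature matters for the second-order obstruction. In Euclidean signature the right side of (\ref{Hsq}) changes sign, and the two squares in (\ref{W2}) are subtracted. They cancel when $\theta=\pm\tilde\theta$. In that case the original action is conformally coupled through second order, up to terms quartic in $\phi$.

Our analysis is classical and perturbative in $\theta$. It does not cover nonlocal maps, maps containing an additional length scale, or the effect of loop corrections on the coefficient in (\ref{improved}).
%
\begin{thebibliography}{99}
\bibitem{SW} N.~Seiberg and E.~Witten, JHEP {\bf 09} (1999) 032 [hep-th/9908142].
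\bibitem{AK} T.~Asakawa and I.~Kishimoto, JHEP {\bf 11} (1999) 024 [hep-th/9909139].
\bibitem{Suo} B.~Suo, P.~Wang and L.~Zhao, Commun. Theor. Phys. {\bf 37} (2002) 571 [hep-th/0111006].
\bibitem{BBG} G.~Barnich, F.~Brandt and M.~Grigoriev, Nucl. Phys. B {\bf 677} (2004) 503 [hep-th/0308092].
\bibitem{Bichl} A.~Bichl, J.~Grimstrup, H.~Grosse, L.~Popp, M.~Schweda and R.~Wulkenhaar, JHEP {\bf 06} (2001) 013 [hep-th/0104097].
\bibitem{Riv02} V.~O.~Rivelles, Phys. Lett. B {\bf 558} (2003) 191 [hep-th/0212262].
\bibitem{Yang04} H.~S.~Yang, Mod. Phys. Lett. A {\bf 21} (2006) 2637 [hep-th/0402002].
\bibitem{BY} R.~Banerjee and H.~S.~Yang, Nucl. Phys. B {\bf 708} (2005) 434 [hep-th/0404064].
\bibitem{Stein} H.~Steinacker, JHEP {\bf 12} (2007) 049 [arXiv:0708.2426].
\bibitem{Stern} A.~Stern, Phys. Rev. D {\bf 80} (2009) 067703 [arXiv:0907.4532].
\bibitem{Riv13} V.~O.~Rivelles, Class. Quant. Grav. {\bf 31} (2014) 025011 [arXiv:1304.5483].
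\bibitem{SF} S.~Sonego and V.~Faraoni, Class. Quant. Grav. {\bf 10} (1993) 1185.
\bibitem{Muthu} B.~Muthukumar, \emph{Novel ambiguities in the Seiberg-Witten map and the emergent gravity}, JHEP (2015) [arXiv:1408.5478].
\bibitem{Corn} L.~Cornalba, \emph{D-brane physics and noncommutative Yang-Mills theory}, hep-th/9909081.
\bibitem{JSW} B.~Jur\v{c}o, P.~Schupp and J.~Wess, Nucl. Phys. B {\bf 584} (2000) 784 [hep-th/0005005].
\bibitem{MN} L.~J.~Mason and E.~T.~Newman, Commun. Math. Phys. {\bf 121} (1989) 659.
\bibitem{Yang08} H.~S.~Yang, JHEP {\bf 05} (2009) 012 [arXiv:0809.4728].
\bibitem{FS} S.~Fredenhagen and H.~C.~Steinacker, \emph{Exploring the gravity sector of emergent higher-spin gravity: effective action and a solution}, arXiv:2101.07297.
\bibitem{KOS} S.~Kamefuchi, L.~O'Raifeartaigh and A.~Salam, Nucl. Phys. {\bf 28} (1961) 529.
\end{thebibliography}
\end{document}
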